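\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathfrak M}

\begin{document}
\title[The capacity criterion]{An elementary proof of the capacity criterion for nonlinear equations with measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Marcus, extending one of Baras and Pierre, states that the Dirichlet problem for $-\Delta u+g(u)=\mu$ is solvable exactly when $\mu$ does not charge the null sets of an Orlicz capacity. We give a short proof, in which both implications come from differentiation of measures and the spherical means of the Newtonian potential. The proof also yields a pointwise test for solvability, and it does not need the $\Delta_2$ condition on the conjugate of $g$.
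\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded $C^2$ domain and let $\rho(x)=\operatorname{dist}(x,\partial\Omega)$. This note concerns the problem
\begin{equation}\label{bvp}
\begin{aligned}
-\Delta u+g(u)&=\mu&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
Here $g$ is continuous, odd and strictly increasing, and $\mu$ belongs to the space $\M_\rho(\Omega)$ of signed Radon measures with $\int_\Omega\rho\,d|\mu|<\infty$. By a solution we mean a function $u\in L^1(\Omega)$ such that $g(u)\in L^1_\rho:=L^1(\Omega,\rho\,dx)$ and
\begin{equation}\label{weak}
\int_\Omega\big(-u\Delta\phi+g(u)\phi\big)\,dx=\int_\Omega\phi\,d\mu
\end{equation}
whenever $\phi\in C^2(\bar\Omega)$ and $\phi=0$ on $\partial\Omega$.

Integrable data always admit a solution (Brezis and Strauss \cite{BrS}), while a Dirac mass may not (B\'enilan and Brezis \cite{BeBr}). For $g(t)=|t|^{q-1}t$, Baras and Pierre \cite{BP} showed that the only obstruction is mass placed on a set of zero $W^{2,q'}$ capacity; see also \cite{Po}. Marcus \cite[Theorem 2.1]{Ma} proved the corresponding theorem, with an Orlicz capacity, when $|g|$ is convex and both $|g|$ and its conjugate satisfy the $\Delta_2$ condition. Related results on boundary traces are due to Ancona and Marcus \cite{AM}.

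The proof in \cite{Ma} is carried out in Orlicz--Sobolev spaces and their duals. Necessity rests on the dual formula for the capacity, a density theorem, and an Orlicz version of the smooth truncation theorem \cite[Theorem 3.3.3]{AH}. Sufficiency rests on quasi-everywhere convergence of potentials and on the Hahn--Banach argument of \cite[Lemma 4.2]{BP}, which goes back to Feyel and de La Pradelle \cite{FP}.

Here we prove Marcus' theorem without any of these tools. The capacity enters only through its definition. We show that solvability and the capacity condition are each equivalent to the finiteness, $|\mu|$-a.e., of an explicit one-dimensional integral. Apart from linear theory and the solution of \eqref{bvp} for smooth data, the only result we need is Besicovitch's differentiation theorem.

The integral is a variant of the potential of Hedberg and Wolff \cite{HW}, and Lemma \ref{energy} is a variant of Wolff's inequality. Its proof is related to the summation by parts used by Cascante, Ortega and Verbitsky \cite{COV}. It is short because our potential involves a whole spherical mean in place of the mass of one ball. The main step is Lemma \ref{finite}. For positive measures it is an analogue of the fact that Wolff potentials are finite quasi-everywhere (see \cite{AH}). Its validity for signed measures is what replaces smooth truncation. The underlying observation, that the potential of $\sigma^-$ is negligible against that of $\sigma^+$ near $\sigma^+$-almost every point, is an elementary form of Doob's fine limit theorem for ratios of potentials (see \cite{Do}). None of the results mentioned in this paragraph is used below.

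\section{Statement of results}

From now on we assume in addition that
\begin{equation}\label{hyp}
g\text{ is convex on }[0,\infty),\qquad g(2t)\le Cg(t)\quad\forall t\ge0.
\end{equation}
Every function of the class $\mathcal G_2$ of \cite{Ma} has these properties. Put $\gamma(t)=g(t)/t$ for $t>0$ and $\gamma(0)=0$. By \eqref{hyp}, $\gamma$ is nondecreasing and $\gamma(at)\le C_a\gamma(t)$ for each $a>0$. Moreover, a measurable function $f$ belongs to the Orlicz space $L^g(D)$ if and only if $\int_Dg(|f|)\,dx<\infty$.

We write $\M(\Omega)$ for the finite signed measures on $\Omega$ and $\M_+(\Omega)$ for the positive ones. Let $G$ be the Green function of $\Omega$ and $\G_\nu=\int G(\cdot,z)\,d\nu(z)$. As in \cite[(2.2)]{Ma}, the capacity of a compact set $E\subset\Omega$ associated with the conjugate function $g^*$ is
\[
C_{2,g^*}(E)=\sup\{\nu(\Omega):\ \nu\in\M_+(\Omega),\ \nu(\Omega\setminus E)=0,\ \|\G_\nu\|_{L^g(\Omega)}\le1\}.
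\]
By homogeneity of the norm,
\begin{equation}\label{null}
C_{2,g^*}(E)=0\iff
\begin{array}{l}
\text{$E$ carries no nonzero $\nu\in\M_+(\Omega)$}\\
\text{with $\G_\nu\in L^g(\Omega)$.}
\end{array}
\end{equation}

Let $R=\operatorname{diam}\Omega$, let $\omega$ be the area of the unit sphere, and set
\[
k(r)=\frac1\omega\int_r^{3R}t^{1-N}\,dt,\qquad 0\le r\le 2R.
\]
Thus $k(|x|)$ is the fundamental solution of $-\Delta$, up to an additive constant. Denote closed balls by $B_t(y)$. For $\lambda\in\M_+(\Omega)$, $y\in\Omega$ and $0\le r\le R$, define
\begin{equation}\label{mean}
m_\lambda(y,r)=\int_\Omega k\big(\max\{r,|y-z|\}\big)\,d\lambda(z)
=\frac1\omega\int_r^{3R}\frac{\lambda(B_t(y))}{t^{N-1}}\,dt
\end{equation}
and
\[
W_\lambda(y)=\int_0^R\gamma\big(m_\lambda(y,r)\big)\,k(r)\,r^{N-1}\,dr.
\]
The function $W_\lambda$ is Borel, and it increases with $\lambda$.

\begin{theorem}\label{main}
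Assume \eqref{hyp} and let $\mu\in\M_\rho(\Omega)$. The following are equivalent.
\begin{enumerate}
\item[(i)] Problem \eqref{bvp} has a solution.
\item[(ii)] $\mu(E)=0$ for every compact set $E\subset\Omega$ with $C_{2,g^*}(E)=0$.
\item[(iii)] $W_{\rho|\mu|}(y)<\infty$ for $|\mu|$-a.e.\ $y\in\Omega$.
\end{enumerate}
\end{theorem}

For $g\in\mathcal G_2$, the equivalence of (i) and (ii) is \cite[Theorem 2.1]{Ma}. If $\mu$ is a Dirac mass and $N\ge3$, then (iii) reduces to the condition $\int_0^1g(r^{2-N})r^{N-1}\,dr<\infty$ of \cite{BeBr}.

\section{Proof of Theorem \ref{main}}

We need three lemmas. For $\sigma\in\M(\Omega)$ put
\[
\K_\sigma(x)=\int_\Omega k(|x-z|)\,d\sigma(z),\qquad x\in\Omega.
\]
Then $\K_\sigma\in L^1(\Omega)$ and $-\Delta\K_\sigma=\sigma$. For $\lambda\in\M_+(\Omega)$ the function $\K_\lambda$ is defined everywhere, with values in $[0,\infty]$. By Newton's theorem on the potential of a sphere, its mean over $\partial B_r(y)$ equals $m_\lambda(y,r)$ whenever $B_r(y)\subset\Omega$. The maximum principle gives
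\begin{equation}\label{green}
G(x,z)\le k(|x-z|)\le G(x,z)+k(\rho(z)).
\end{equation}

The kernel $k$ is positive and decreasing, and $k(r)/k(2r)$ has a finite limit as $r\to0$. We fix $A\ge1$ such that $k(r)\le Ak(2r)$ on $[0,R]$. Since $|x-z|\le2\max\{|x-y|,|y-z|\}$, we have
\begin{equation}\label{lower}
m_\lambda(y,|x-y|)\le A\,\K_\lambda(x)\qquad\forall x,y\in\Omega.
\end{equation}

\begin{lemma}\label{energy}
If $\lambda\in\M_+(\Omega)$ and $\int_\Omega W_\lambda\,d\lambda<\infty$, then $\K_\lambda\in L^g(\Omega)$.
\end{lemma}

\begin{proof}
We may assume that $\lambda\ne0$. Fix $x$ such that $p:=\K_\lambda(x)<\infty$. Let $s$ be a median of $|x-z|$ with respect to the measure $k(|x-z|)\,d\lambda(z)$. This means that each of the sets $\{|x-z|\le s\}$ and $\{|x-z|\ge s\}$ contributes at least $p/2$ to $\K_\lambda(x)$.

If $|x-y|\le s\le|x-z|$, then $\max\{|x-y|,|y-z|\}\le2|x-z|$. Integrating over these $z$, we get $m_\lambda(y,|x-y|)\ge p/(2A)$ whenever $|x-y|\le s$. Integrating over these $y$, we get
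\[
\int_\Omega\gamma\big(m_\lambda(y,|x-y|)\big)\,k(|x-y|)\,d\lambda(y)
\ge\frac p2\,\gamma\Big(\frac p{2A}\Big)=A\,g\Big(\frac{\K_\lambda(x)}{2A}\Big).
\]
This holds for a.e.\ $x\in\Omega$. By Tonelli's theorem, the integral of the left side over $\Omega$ is at most $\omega\int_\Omega W_\lambda\,d\lambda$.
\end{proof}

Next we use Besicovitch's theorem \cite[\S1.6]{EG}: if $\alpha,\beta$ are finite positive Borel measures on $\R^N$, then $\alpha(B_t(y))/\beta(B_t(y))$ has a finite limit as $t\to0$ for $\beta$-a.e.\ $y$, and this limit is zero $\beta$-a.e.\ if $\alpha\perp\beta$.

\begin{lemma}\label{finite}
Let $D\subset\Omega$ be open and let $\sigma\in\M(\Omega)$ satisfy $\K_\sigma\in L^g(D)$. Then, for every $\lambda\in\M_+(\Omega)$, the function $W_\lambda$ is finite $|\sigma|$-a.e.\ in $D$.
\end{lemma}

\begin{proof}
Since $\sigma$ may be replaced by $-\sigma$, it suffices to prove finiteness $\sigma^+$-a.e. Let
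\[
S=\{x\in D:\ 2\K_{\sigma^-}(x)\le\K_{\sigma^+}(x)\}
\]
and
\[
I(y)=\int_S\gamma\big(m_{\sigma^+}(y,|x-y|)\big)\,k(|x-y|)\,dx.
\]
Almost everywhere in $S$ we have $\K_{\sigma^+}\le2\K_\sigma$. Hence, by \eqref{lower},
\[
\int_\Omega I\,d\sigma^+\le\int_S\gamma(A\K_{\sigma^+})\,\K_{\sigma^+}\,dx
\le\int_Dg(2A|\K_\sigma|)\,dx<\infty.
\]
Together with Besicovitch's theorem, this shows that $\sigma^+$-a.e.\ $y\in D$ lies in the support of $\sigma^+$ and satisfies $I(y)<\infty$ and
\begin{equation}\label{dens}
\lambda(B_t(y))=O\big(\sigma^+(B_t(y))\big),\qquad
\sigma^-(B_t(y))=o\big(\sigma^+(B_t(y))\big)
\end{equation}
as $t\to0$. Fix such a point $y$ and write $m_\pm(r)=m_{\sigma^\pm}(y,r)$.

As $\lambda$ is finite, the first relation in \eqref{dens} gives a constant $c$ such that $\lambda(B_t(y))\le c\,\sigma^+(B_t(y))$ for all $t>0$. By \eqref{mean}, $m_\lambda(y,\cdot)\le c\,m_+$. So it is enough to show that $W_{\sigma^+}(y)<\infty$.

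This is clear if $m_+$ is bounded. Otherwise $m_+(r)\uparrow\infty$ as $r\downarrow0$, and then \eqref{mean} and the second relation in \eqref{dens} give $m_-(r)=o(m_+(r))$. Choose $\delta>0$ such that $B_\delta(y)\subset D$ and $4A\,m_-(r)\le m_+(r)$ for $0<r<\delta$. For these $r$, by \eqref{lower},
\[
\K_{\sigma^-}>\tfrac12\K_{\sigma^+}\ge\frac{m_+(r)}{2A}\ge2m_-(r)
\qquad\text{on }\partial B_r(y)\setminus S.
\]
But the mean of $\K_{\sigma^-}$ over $\partial B_r(y)$ is $m_-(r)$. Therefore $S$ covers at least half of this sphere. In polar coordinates centered at $y$ we obtain
\[
\frac\omega2\int_0^\delta\gamma(m_+(r))\,k(r)\,r^{N-1}\,dr\le I(y)<\infty.
\]
The integrand is bounded on $[\delta,R]$, so $W_{\sigma^+}(y)<\infty$.
\end{proof}

The third lemma is a standard approximation argument, which we include for completeness. It uses the following classical facts (see, e.g., \cite[Chapters 1--2]{MV}).
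\begin{enumerate}
\item[(a)] The function $\zeta=\G_1$ is comparable to $\rho$, and the operator $f\mapsto\G_f$ is compact from $L^1_\rho$ to $L^1(\Omega)$.
\item[(b)] For a datum $f\in C_c^\infty(\Omega)$, problem \eqref{bvp} has a solution $v_f\in H_0^1(\Omega)$ lying between the sub- and supersolutions $-\G_{|f|}$ and $\G_{|f|}$.
\item[(c)] For $f,h\in C_c^\infty(\Omega)$ we have $\int_\Omega|g(v_f)-g(v_h)|\,\zeta\,dx\le\int_\Omega|f-h|\,\zeta\,dx$. This is Kato's inequality $-\Delta|v_f-v_h|+|g(v_f)-g(v_h)|\le|f-h|$, tested with $\zeta$.
\end{enumerate}

\begin{lemma}\label{exist}
Let $\mu\in\M_\rho(\Omega)$ be concentrated on the union of an increasing sequence of Borel sets $F_n\subset\{x\in\Omega:\rho(x)\ge1/n\}$. Put $\mu_n=\chi_{F_n}\mu$. If $\G_{|\mu_n|}\in L^g(\Omega)$ for every $n$, then \eqref{bvp} has a solution.
\end{lemma}

\begin{proof}
Let $\eta_n\ge0$ be a radial mollifier supported in $B_{1/(2n)}(0)$. For $j\le n$ let $u_{n,j}$ be the solution given by (b) with datum $\eta_n*\mu_j$, and put $u_n=u_{n,n}$. The functions $G(x,\cdot)$ and $\zeta$ are superharmonic, so convolution with $\eta_n$ does not increase them on $F_n$. Hence (b) and (c) give
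\[
|u_{n,j}|\le\G_{|\mu_j|},\qquad
\int_\Omega|g(u_n)-g(u_{n,j})|\,\zeta\,dx\le\varepsilon_j:=\int_{\Omega\setminus F_j}\zeta\,d|\mu|.
\]
Thus, for every Borel set $U\subset\Omega$ and all $n\ge j$,
\[
\int_U|g(u_n)|\,\zeta\,dx\le\int_Ug(\G_{|\mu_j|})\,\zeta\,dx+\varepsilon_j.
\]
Since $\varepsilon_j\to0$, the sequence $\{\zeta g(u_n)\}$ is bounded in $L^1(\Omega)$ and uniformly integrable. In particular $-\Delta u_n=\eta_n*\mu_n-g(u_n)$ is bounded in $L^1_\rho$. By (a), along a subsequence, $u_n\to u$ in $L^1(\Omega)$ and a.e. By Vitali's theorem, $g(u_n)\to g(u)$ in $L^1_\rho$.

A test function $\phi$ in \eqref{weak} satisfies $|\phi|\le C\zeta$, so $|\eta_n*\phi|\le C\zeta$ on $F_n$. By dominated convergence,
\[
\int_\Omega\phi\,(\eta_n*\mu_n)\,dx=\int_{F_n}\eta_n*\phi\,d\mu\to\int_\Omega\phi\,d\mu.
\]
Hence $u$ satisfies \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
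Put $\lambda=\rho|\mu|\in\M_+(\Omega)$ and $Z=\{W_\lambda=\infty\}$. Condition (iii) says that $|\mu|(Z)=0$.

\smallskip
\emph{{\rm(i)} implies {\rm(iii)}.} Let $u$ be a solution and let $D\Subset D'\Subset\Omega$ be open sets. Put $\sigma=\chi_{D'}(\mu-g(u)\,dx)\in\M(\Omega)$. Then $u-\K_\sigma$ is harmonic in $D'$, hence bounded in $D$. Since $u\in L^g(D)$, also $\K_\sigma\in L^g(D)$, and Lemma \ref{finite} gives $|\sigma|(Z\cap D)=0$. The same lemma applies to Lebesgue measure on $\Omega$, whose potential is bounded, so $Z$ is Lebesgue null. As $\mu=\sigma+g(u)\,dx$ in $D$, we get $|\mu|(Z\cap D)=0$. Now let $D$ exhaust $\Omega$.

\smallskip
\emph{{\rm(ii)} implies {\rm(iii)}.} Let $E\subset Z$ be compact, and suppose that $\nu\in\M_+(\Omega)$ is carried by $E$ and $\G_\nu\in L^g(\Omega)$. By \eqref{green}, $\K_\nu\in L^g(\Omega)$. Lemma \ref{finite} gives $\nu(Z)=0$, that is, $\nu=0$. By \eqref{null}, $C_{2,g^*}(E)=0$, and so $\mu(E)=0$. Thus $\mu$ vanishes on all compact subsets of $Z$. By the Hahn decomposition and inner regularity, $|\mu|(Z)=0$.

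\smallskip
\emph{{\rm(iii)} implies {\rm(i)} and {\rm(ii)}.} The sets
\[
F_n=\{y\in\Omega:\ \rho(y)\ge1/n,\ W_\lambda(y)\le n\}
\]
increase to $\Omega\setminus Z$, which carries $\mu$. Put $\mu_n=\chi_{F_n}\mu$ and $\lambda_n=\chi_{F_n}\lambda$. Then $\int W_{\lambda_n}\,d\lambda_n\le n\lambda(\Omega)$ and $|\mu_n|\le n\lambda_n$. By \eqref{green} and Lemma \ref{energy},
\[
\G_{|\mu_n|}\le n\,\K_{\lambda_n}\in L^g(\Omega).
\]
Lemma \ref{exist} now gives (i). If $E$ is compact and $C_{2,g^*}(E)=0$, then \eqref{null}, applied to $\nu=\chi_E|\mu_n|$, gives $|\mu|(E\cap F_n)=0$ for every $n$. Hence $|\mu|(E)=0$, which proves (ii).
\end{proof}

\end{document}
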